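\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\fin}{\hfill\ensuremath{\diamond}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
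\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}
\title{On Lyubeznik type invariants and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the \v Cech--de Rham numbers, the Lyubeznik numbers and the local de Rham cohomology of a cone in characteristic zero are unchanged by Veronese maps, and hence independent of the embedding in Picard rank one. This recovers results of Reichelt, Walther and Zhang and removes their restrictions on the indices. We also show that in larger Picard rank the \v Cech--de Rham numbers can depend on the embedding.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{ntn}
We fix a field $\KK$ of characteristic zero and put $R_n=\KK[x_1,\ldots,x_n]$ and $X=\Spec(R_n)$. Varieties may be reducible or non-reduced. A homogeneous ideal $I\subseteq R_n$ defines a projective variety, always assumed non-empty, and a \emph{cone} over it,
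\[
\tilde Y=\Proj(R_n/I),\qquad Y=\Spec(R_n/I)\subseteq X.
\]
We write $P$ for the vertex, $Y^\circ=Y\smallsetminus\{P\}$, and $\calL=\calO_{\tilde Y}(1)$. Primes mark the same objects for a second embedding of $\tilde Y$. The cones $Y$ and $Y'$ are \emph{commensurable} if $\calL^a\simeq\calL'^b$ for some integers $a,b>0$. For example, a cone is commensurable with its image under any Veronese map.\fin
\end{ntn}

Lyubeznik \cite{L} used the action of the Weyl algebra on the local cohomology modules $H^q_I(R_n)$ to extract finite invariants of $Y$ from them. Switala \cite{Sw}, for complete local rings, and Bridgland \cite{Br}, for affine varieties, obtained further invariants from the spectral sequence
\begin{equation}\label{eqn-ss}
E_2^{p,q}=H^p_\dR(H^q_I(R_n))\Longrightarrow H^\dR_{2n-p-q}(Y),
\end{equation}
which converges to Hartshorne's de Rham homology \cite{Ha}. It comes from the double complex $\Omega^\bullet\otimes C$, filtered by the degree of forms. Here $\Omega^\bullet$ is the de Rham complex of $R_n$, and $C=(R_n\to\bigoplus_i R_n[1/f_i]\to\cdots)$ is the \v Cech complex on generators $f_i$ of $I$.

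\begin{dfn}
The \emph{\v Cech--de Rham numbers} (for $r\geq2$) and the \emph{Lyubeznik numbers} of $Y$ are
\[
\rho^r_{p,q}(Y)=\dim_\KK E_r^{n-p,n-q},\qquad
\lambda_{p,q}(Y)=\dim_\KK\Ext^p_{R_n}(\KK,H^{n-q}_I(R_n)).
\]
By $H^j_P(Y)$ we denote algebraic de Rham cohomology with support in the vertex.\fin
\end{dfn}

How much of this is determined by $\tilde Y$? Building on the topological approach of Garc\'ia L\'opez and Sabbah \cite{GS}, Reichelt, Saito and Walther \cite{RSW} expressed $\lambda_{p,q}$ for $p\geq2$ through the action of $c_1(\calL)$ on the cohomology of certain perverse sheaves. They deduced that it can vary with $\calL$, and Wang \cite{Wa} gave irreducible examples.

Reichelt, Walther and Zhang \cite{RWZ} then proved that Veronese maps preserve $\rho^2_{p,q}$ and $\lambda_{p,q}$ for $p\geq2$ (their Theorem~2.18 and Lemma~3.2), and that $\dim H^j_P(Y)$ depends only on $\tilde Y$ if $\Pic(\tilde Y)$ has rank one (their Theorem~3.13). Their proof for $\rho^2_{p,q}$ applies a contraction lemma for equivariant $D$-modules and then removes the vertex, at the cost of the rows $p=0,1$. It goes on to descend to $\tilde Y$ and to identify a map in a Thom--Gysin triangle of constructible complexes with the Euler class.

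We replace these steps by one argument, Proposition~\ref{prop-key}, which shows that \emph{commensurable cones have the same $\rho^r_{p,q}$, the same $\lambda_{p,q}$ and the same $\dim H^j_P$, for all values of the indices}. Each of these numbers is the dimension of a rational vector space that is functorial in the cone. The $d$-th Veronese map replaces that space by its invariants under the $d$-th roots of unity. But the group of \emph{all} roots of unity acts, and this group has no non-trivial finite-dimensional representation over $\QQ$.

Averaging over a finite group is the classical transfer, and the fact about representations rests on the equally classical boundedness of torsion in $\GL_m(\QQ)$. The closest precedent is \cite[\S2.4]{RWZ}, where the quotient by the $d$-th roots of unity is used for the ordinary cohomology of $X\smallsetminus Y$; see also Dimca's homotopy argument in \cite[Rmk.~2.15]{RWZ}. What we add is to average the constant sheaf on the whole cone, vertex included, before any truncation, and to use rationality in place of equivariant sheaf theory.

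Section~\ref{sec-rho} treats the \v Cech--de Rham numbers. One point about their invariance needs care. Theorem~2.18 of \cite{RWZ} is announced and proved there as invariance under Veronese maps, and Theorem~\ref{thm-rho} below contains that result. Its wording in the arXiv version, however, says that $\rho^2_{p,q}$ for $p\geq2$ is the same for \emph{all} cones over $\tilde Y$. Read literally this is false, as we show in Subsection~\ref{subsec-exa}. Section~\ref{sec-lambda} treats the other two invariants. It recovers \cite[Thm.~3.13]{RWZ} and answers \cite[Problem~3.3]{RWZ}: in Picard rank one, the entire Lyubeznik table is independent of the embedding.

\medskip
\noindent{\bf Standard facts.} Our proofs use no result of \cite{RWZ}. They rest on the following.

\begin{rmk}\label{rmk-facts}
\begin{asparaenum}
\item Local cohomology, $\Ext$, the spectral sequence \eqref{eqn-ss} and algebraic de Rham cohomology commute with field extensions. Two embeddings and an isomorphism $\calL^a\simeq\calL'^b$ are defined over a finitely generated subfield of $\KK$, which embeds into $\CC$. So in comparing commensurable cones we may, and do, take $\KK=\CC$.

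\item Let $D^b_c(Y)$ be the bounded derived category of algebraically constructible complexes of $\QQ$-sheaves in the classical topology. Write $\ptau_{[k,l]}$ for perverse truncation to the degrees $k,\ldots,l$, and $\pH^q$ for perverse cohomology. These commute with extension of coefficients to $\CC$, and with $f_*=f_!$ for a finite morphism $f$. Verdier duality $\DD$ exchanges $\ptau_{[k,l]}$ with $\ptau_{[-l,-k]}$ and stalks with costalks, and $\HH^{-k}(Y,\DD K)$ is dual to $\HH^k_c(Y,K)$. Stalks, costalks and hypercohomology are finite-dimensional. See \cite{BBD,Di}.

\item On bounded complexes $M$ of modules over the Weyl algebra with regular holonomic cohomology, the Riemann--Hilbert functor $\DR$ turns ordinary truncation $\tau_{[k,l]}$ into $\ptau_{[k,l]}$, and
\[
H^{n+k}(\Omega^\bullet\otimes M)\simeq\HH^k(X,\DR M)
\]
naturally in $M$. The complex $C$ is of this kind, and $\DR(C[n])$ is $\DD\CC_Y$, extended by zero. See \cite[Ch.~7]{HTT} and \cite[\S1.1]{RSW}.

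\item If $i$ is the inclusion of the vertex, then $\lambda_{p,q}(Y)=\dim_\QQ H^p(i^!\,\pH^{-q}\DD\QQ_Y)$. This is the Riemann--Hilbert translation of the definition, \cite[Prop.~1]{RSW}.

\item The space $H^j_P(Y)$ is isomorphic to the singular cohomology $H^j(Y,Y^\circ;\CC)$, by Hartshorne's comparison theorem \cite[Ch.~IV]{Ha}.\fin
\end{asparaenum}
\end{rmk}

\section{\v Cech--de Rham numbers}\label{sec-rho}

\subsection{A topological description}

For $K\in D^b_c(Y)$ and $s=r-2\geq0$ put
\begin{equation}\label{eqn-Er}
E_r^{p,q}(K)=\im\Bigl(\HH^{p+q}_c(Y,\ptau_{[q-s,q]}K)\longrightarrow
\HH^{p+q}_c(Y,\ptau_{[q,q+s]}K)\Bigr).
\end{equation}
This is the usual formula for the pages of the spectral sequence of a filtration by truncations. For $r=2$ it reads $E_2^{p,q}(K)=\HH^p_c(Y,\pH^qK)$. That case of the next lemma also appears, in dual form, in \cite[\S2.1]{RWZ}.

\begin{lem}\label{lem-top}
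One has $\rho^r_{p,q}(Y)=\dim_\QQ E_r^{p,q}(\QQ_Y)$.
\end{lem}
\begin{proof}
The subcomplexes $\Omega^\bullet\otimes\tau_{\le k}C$ form the d\'ecalage of the filtration by the degree of forms. They therefore give the spectral sequence \eqref{eqn-ss} from its second page on, \cite[1.3.3--1.3.4]{De}. Hence $\rho^r_{p,q}(Y)$ is the rank of
\[
H^{2n-p-q}(\Omega^\bullet\otimes\tau_{[n-q-s,n-q]}C)\longrightarrow
H^{2n-p-q}(\Omega^\bullet\otimes\tau_{[n-q,n-q+s]}C).
\]
By Remark~\ref{rmk-facts}(3) this map is
\[
\HH^{-p-q}(Y,\ptau_{[-q-s,-q]}\DD\CC_Y)\longrightarrow
\HH^{-p-q}(Y,\ptau_{[-q,-q+s]}\DD\CC_Y).
\]
Its dual is the complexification of the map in \eqref{eqn-Er} for $K=\QQ_Y$.
\end{proof}

\subsection{Veronese maps and roots of unity}

\begin{thm}\label{thm-rho}
If $Y$ and $Y'$ are commensurable cones over $\tilde Y$, then
\[
\rho^r_{p,q}(Y)=\rho^r_{p,q}(Y')\qquad\text{for all $r\geq2$ and all $p,q$.}
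\]
In particular, Veronese maps preserve all \v Cech--de Rham numbers.
\end{thm}

We first isolate the properties of \eqref{eqn-Er} that matter, so that the proof can be used again in Section~\ref{sec-lambda}.

\begin{dfn}
A \emph{map of cones} is a finite morphism $f\colon Y\to Z$ between complex cones under which the vertex, and no other point, goes to the vertex. A \emph{test functor} $T$ consists of an additive functor $T_Y$ from $D^b_c(Y)$ to finite-dimensional $\QQ$-vector spaces for each cone $Y$, and of natural isomorphisms $T_Z\circ f_*\simeq T_Y$ for all maps of cones, compatible with composition.

We put $T(Y)=T_Y(\QQ_Y)$. Pullback of locally constant functions, $\QQ_Z\to f_*\QQ_Y$, induces $f^*\colon T(Z)\to T(Y)$. This makes $Y\mapsto T(Y)$ a contravariant functor.\fin
\end{dfn}

\begin{prop}\label{prop-key}
If $T$ is a test functor and $Y,Y'$ are commensurable, then $T(Y)\simeq T(Y')$.
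\end{prop}
\begin{proof}
\emph{Roots of unity act trivially.} They act on $Y$ by scaling, and hence on $T(Y)\simeq\QQ^m$. An element of finite order in $\GL_m(\QQ)$ is diagonalizable over $\CC$, and its eigenvalues are among the finitely many roots of unity of degree at most $m$ over $\QQ$. So there is one $N\geq1$ with $g^N=1$ for all such elements $g$. Every root of unity is the $N$-th power of a root of unity, and thus acts on $T(Y)$ as the identity.

\emph{Veronese maps induce isomorphisms.} Let $A=R_n/I$, let $A^{(d)}=\bigoplus_k A_{dk}$, and let $Z=\Spec A^{(d)}$. The map of cones $v\colon Y\to Z$ is the quotient by the group $\mu_d$ of $d$-th roots of unity. Each stalk of $v_*\QQ_Y$ is the space of functions on one $\mu_d$-orbit, and $\QQ_Z\subseteq v_*\QQ_Y$ consists stalkwise of the constant functions. Therefore
\[
e=\frac1d\sum_{\zeta\in\mu_d}\zeta^*
\]
is a projection of $v_*\QQ_Y$ onto $\QQ_Z$. Apply the additive functor $T_Z$. We find that $v^*\colon T(Z)\to T_Z(v_*\QQ_Y)=T(Y)$ is injective and has the same image as $T_Z(e)$. By compatibility with the compositions $v\circ\zeta=v$, the map $T_Z(e)$ is the average of the action of $\mu_d$ on $T(Y)$. This is the identity by the first step, so $v^*$ is bijective.

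\emph{The two cones have a common Veronese image.} Let $Y'=\Spec A'$ and $\calL^a\simeq\calL'^b$. By Serre's theorem, $A_k=H^0(\tilde Y,\calL^k)$ and $A'_k=H^0(\tilde Y,\calL'^k)$ for $k\gg0$. After multiplying $a$ and $b$ by the same large integer we thus have $A^{(a)}\simeq A'^{(b)}$ as graded algebras. Now apply the second step to both cones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rho}]
The functor $K\mapsto E_r^{p,q}(K)$ is additive with finite-dimensional values. Finite direct images commute with $\ptau$ and with $\HH_c$, through canonical isomorphisms that respect composition. So it is a test functor, and the theorem follows from Lemma~\ref{lem-top} and Proposition~\ref{prop-key}.
\end{proof}

\subsection{Dependence on the embedding}\label{subsec-exa}

We show that the hypothesis of Theorem~\ref{thm-rho} cannot be dropped, even for $r=p=2$. Nothing else depends on this subsection.

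The stalk at $P$ of a perverse sheaf has no cohomology in positive degrees. So Lemma~\ref{lem-top} and the long exact sequence for $Y=Y^\circ\sqcup\{P\}$ give
\begin{equation}\label{eqn-punctured}
\rho^2_{p,q}(Y)=\dim\HH^p_c(Y^\circ,\pH^q\QQ_{Y^\circ})\qquad\text{for }p\geq2.
\end{equation}

\begin{exa}\label{exa-surface}
The following surface, and the action of Chern classes on its cohomology, come from \cite[\S2.1]{RSW}. Let
\[
\tilde Y=\{x_1x_4=x_2x_3,\ x_5^2=(x_2-x_3)^2\}\subseteq\PP^4_\CC .
\]
It consists of two copies of $Q=\PP^1\times\PP^1$ meeting along the diagonal $\Delta$, and forgetting $x_5$ gives a morphism $\pi\colon\tilde Y\to Q$. For $a,b\geq1$ the bundle $\calL=\pi^*\calO_Q(a,b)$ is very ample, being the product of the hyperplane bundle of $\PP^4$ and a globally generated bundle. We claim that its cone $Y$ satisfies
\[
\rho^2_{2,3}(Y)=\begin{cases}1&\text{if }a=b,\\0&\text{if }a\neq b.\end{cases}
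\]

Since $Y^\circ$ is a local complete intersection of pure dimension three, $\QQ_{Y^\circ}[3]$ is perverse, \cite[Thm.~5.1.20]{Di}. By \eqref{eqn-punctured} we have to compute $H^5_c(Y^\circ)$, with rational coefficients. The Gysin sequence of the $\CC^*$-bundle $Y^\circ\to\tilde Y$ contains
\[
H^2(\tilde Y)\xrightarrow{\ c_1(\calL)\ }H^4(\tilde Y)\longrightarrow H^5_c(Y^\circ)\longrightarrow H^3(\tilde Y).
\]
By Mayer--Vietoris, $H^3(\tilde Y)=0$ and $H^4(\tilde Y)=H^4(Q)^2=\QQ^2$, while $H^2(\tilde Y)$ consists of the pairs in $H^2(Q)^2$ that agree on $\Delta$. If $h_1,h_2$ are the classes of the rulings, then $H^2(\tilde Y)$ has the basis $(h_1,h_1)$, $(h_2,h_2)$, $(h_1-h_2,0)$. Multiplication by $ah_1+bh_2$ sends these to $(b,b)$, $(a,a)$, $(b-a,0)$. The cokernel has dimension one if $a=b$ and vanishes otherwise.\fin
\end{exa}

\begin{rmk}
There are irreducible examples as well. Apply Wang's construction \cite[\S3]{Wa} to the surface $\tilde Y$ and the ample classes with $(a,b)=(1,1)$ and $(1,2)$. It yields an irreducible projective variety $\tilde W\supseteq\tilde Y$ of dimension at least five, with two ample classes that restrict to multiples of the given ones, such that $\pH^{q}\QQ_{\tilde W}\simeq\pH^{q-1}\QQ_{\tilde Y}$ for $q<\dim\tilde W$.

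Embed $\tilde W$ by a multiple of either class, and let $W\supseteq Y$ be the cones. Pulling back along the smooth map $W^\circ\to\tilde W$ gives $\pH^4\QQ_{W^\circ}\simeq\pH^3\QQ_{Y^\circ}$. By \eqref{eqn-punctured}, $\rho^2_{2,4}(W)=\rho^2_{2,3}(Y)$. This is $1$ for the first embedding and $0$ for the second.\fin
\end{rmk}

\section{Lyubeznik numbers}\label{sec-lambda}

\subsection{Invariants at the vertex}

\begin{thm}\label{thm-lambda}
If $Y$ and $Y'$ are commensurable cones over $\tilde Y$, then for all $p,q,j$,
\[
\lambda_{p,q}(Y)=\lambda_{p,q}(Y')\qquad\text{and}\qquad
\dim_\KK H^j_P(Y)=\dim_\KK H^j_{P'}(Y').
\]
\end{thm}
\begin{proof}
Consider the additive functors
\[
K\longmapsto H^{-p}\bigl((\pH^qK)_P\bigr)\qquad\text{and}\qquad
K\longmapsto\HH^j_{\{P\}}(Y,K).
\]
By Remark~\ref{rmk-facts}(4) and Verdier duality, the value of the first on $\QQ_Y$ has dimension $\lambda_{p,q}(Y)$. By Remark~\ref{rmk-facts}(5), the value of the second has dimension $\dim H^j_P(Y)$. A map of cones $f$ is finite, and its fiber over the vertex is $\{P\}$. So $f_*$ commutes canonically with $\pH^q$, with the stalk at the vertex, and with cohomology supported in the vertex. Thus both are test functors, and Proposition~\ref{prop-key} applies.
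\end{proof}

For $H^j_P(Y)$ this proof involves neither perverse sheaves nor Chern classes. The averaging step is then the ordinary transfer for the pair $(Y,Y^\circ)$.

\subsection{Picard rank one}

\begin{cor}\label{cor-pic}
If $\Pic(\tilde Y)$ has rank one, then all the numbers $\rho^r_{p,q}(Y)$, $\lambda_{p,q}(Y)$ and $\dim_\KK H^j_P(Y)$ are independent of the projective embedding of $\tilde Y$.
\end{cor}
\begin{proof}
As $\Pic(\tilde Y)\neq0$, the variety contains a curve. Both $\calL$ and $\calL'$ have positive degree on it, so their classes in $\Pic(\tilde Y)\otimes\QQ\simeq\QQ$ are positive multiples of each other. Clearing denominators and torsion shows that $Y$ and $Y'$ are commensurable. Theorems~\ref{thm-rho} and~\ref{thm-lambda} finish the proof.
\end{proof}

\begin{rmk}
The statement on $H^j_P(Y)$ is \cite[Thm.~3.13]{RWZ}. The statement on $\lambda_{p,q}$ contains \cite[Thms.~3.20(2), 3.21, 3.22]{RWZ}. Those theorems concern equi-dimensional varieties of dimension two, three and four, and the last two assume Serre's conditions $(S_2)$ and $(S_3)$ respectively.\fin
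\end{rmk}

The formulas for $p\geq2$ in \cite{RSW,RWZ} see $\calL$ only through its rational Chern class. This refinement also holds for all indices.

\begin{cor}
Over $\CC$, the conclusions of Theorems~\ref{thm-rho} and~\ref{thm-lambda} hold as soon as $a\,c_1(\calL)=b\,c_1(\calL')$ in $H^2(\tilde Y;\QQ)$ for some integers $a,b>0$.
\end{cor}
\begin{proof}
By those theorems we may pass to Veronese images, and so assume that $c_1(\calL)=c_1(\calL')$ in $H^2(\tilde Y;\ZZ)$. Then the two line bundles are topologically isomorphic. As a space, $Y$ is the total space of $\calL^{-1}$ with the zero section collapsed to $P$, and likewise for $Y'$. We obtain a homeomorphism $Y\to Y'$ that matches the vertices and lies over $\tilde Y$ elsewhere.

Fix an algebraic Whitney stratification of $\tilde Y$, and stratify each cone by its vertex and the preimages of the strata. The homeomorphism matches these stratifications. The perverse truncations of the constant sheaf depend only on the stratified topological space, \cite[\S2.1]{BBD}. Hence each of the three test functors used above has isomorphic values on $Y$ and $Y'$.
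\end{proof}

\end{document}
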